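\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}

\title{Nonconventional Lyapunov exponents need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Bourgain's double recurrence theorem has no multiplicative analogue. For every invertible, aperiodic, ergodic transformation $T$ there are bounded $SL(2,\R)$-valued functions $A$ and $B$ such that the products of the matrices $B(T^{2n}x)A(T^{n}x)$ have no Lyapunov exponent, for almost every $x$. Even the expected growth rates diverge. Kifer and Sodin proved convergence for such products when they are built from independent or Markov variables. Our examples show that this does not extend to general bounded observables, even over Bernoulli shifts.
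\end{abstract}
\maketitle

\section{Introduction}

Birkhoff's ergodic theorem has been generalized in two largely independent directions. In one of them sums are replaced by products of matrices: by the theorem of Furstenberg and Kesten \cite{FK}, the norm of $A(T^{N}x)\cdots A(Tx)$ has an exponential growth rate almost everywhere. In the other, the orbit is read at two speeds. The \emph{nonconventional} averages
\[
\frac1N\sum_{n=1}^{N}f(T^{n}x)\,g(T^{2n}x)
\]
of bounded functions converge in $L^{2}$ by a theorem of Furstenberg \cite{Fu}, and almost everywhere by Bourgain's double recurrence theorem \cite{Bou}.

One would like to know whether the two generalizations can be combined. The subadditive ergodic theorem does not apply, because the sequence $(T^{n}x,T^{2n}x)$ is not stationary. Kifer and Sodin \cite{KS} studied products of matrices of the form $F(\xi_{q_{1}(n)},\dots,\xi_{q_{\ell}(n)})$, where the $\xi_{j}$ are independent or form a suitable Markov chain. Under non-degeneracy and moment hypotheses they proved that the growth rate exists almost surely. On the other hand, if $T$ has an irrational rotation as a factor, a counterexample is easily extracted from Herman's non-uniform cocycle \cite{He,Fur}, as we recall in Section \ref{definitions}. That argument needs an eigenfunction, and says nothing about Bernoulli shifts or any other weakly mixing system. In this paper we settle the question for all ergodic systems.

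Let $T$ be an invertible ergodic measure-preserving transformation of a Lebesgue probability space $(X,\mu)$. Given bounded measurable maps $A,B:X\to SL(2,\R)$, put
\[
P_{N}(x)=B(T^{2N}x)A(T^{N}x)\cdots B(T^{4}x)A(T^{2}x)\,B(T^{2}x)A(Tx)
\]
and
\[
\la_{N}(x)=\frac1N\log\|P_{N}(x)\|.
\]
Our result is as follows.

\begin{thm}\label{main}
If $\mu$ has no atoms, then there are bounded measurable maps $A,B:X\to SL(2,\R)$ such that the sequence $\la_{N}(x)$ diverges for $\mu$-a.e.\ $x$, and the sequence $\int_{X}\la_{N}\,d\mu$ diverges as well.
\end{thm}

If $\mu$ has an atom, then $T$ is periodic and $\la_{N}$ converges. Thus a nonconventional multiplicative ergodic theorem for all bounded $A,B$ holds exactly for periodic systems, whether convergence is understood almost everywhere, in measure, or in expectation. Note that the products of the matrices $B(T^{2n}y)A(T^{n}x)$ do have a growth rate for $\mu\times\mu$-a.e.\ $(x,y)$, by \cite{FK}.

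The divergence is caused by cancellation: a vector which has been expanded for a long time is sent to a direction which is about to be contracted. This mechanism underlies the theorem of Ma\~n\'e and Bochi \cite{Boc}. Bocker-Neto and Viana \cite{BV} and Butler \cite{Bu} produced such exchanges on rare sets by very small shears chosen according to the orbit. Gorodetski and Kleptsyn \cite{GK} showed that cancellations destroy the Lyapunov exponent of a typical random product at exceptional values of a parameter, these values depending on the realization.

We need one pair $A,B$ which works for almost every orbit, so we must arrange cancellation for a definite fraction of all orbits at once, and do so infinitely often. Two orbits which read the same value of $A$ at different times see different values of $B$ there. We plant rare approximate exchanges in $B$, and give each of many orbits a value of $A$ of its own, with which to make one of these exchanges exact. The resulting equations are coupled, and we solve them by Brouwer's theorem. The construction is randomized so that the cancellations do not recur often enough to destroy the growth at much later times.

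Our functions are only measurable, and take infinitely many values. This leaves two questions.

\textbf{Question 1}: Does $\la_{N}$ converge almost everywhere if $T$ is a Bernoulli shift on finitely many symbols and $A,B$ are H\"older continuous?

\textbf{Question 2}: Does $\la_{N}$ converge almost everywhere if $T$ is weakly mixing and $A,B$ take finitely many values?

\section{Reductions, Parameters, Definitions}\label{definitions}

Suppose first that there are a measurable $\chi:X\to\R/\Z$ and an irrational $\omega$ with $\chi\circ T=\chi+\omega$. Let $R_{\theta}$ be the rotation by $2\pi\theta$, let $D=\operatorname{diag}(2,1/2)$, and set
\[
W_{N}(\theta)=R_{\theta+N\omega}D\cdots R_{\theta+\omega}D .
\]
If $A(x)=R_{\theta-\chi(x)}D$ and $B(x)=R_{\chi(x)}$, then $P_{N}(x)=W_{N}(\theta)$ for a.e.\ $x$. Herman \cite{He} proved that $\lim\frac1N\log\|W_{N}(\theta)\|\geq\log(5/4)$ for a.e.\ $\theta$, so the upper limit is at least $\log(5/4)$ on a residual set. The map $\theta\mapsto R_{\theta}D$ has nonzero degree, so the cocycle has no continuous invariant line field and is not uniformly hyperbolic. Since uniform exponential growth of the norm implies uniform hyperbolicity \cite[Ch.~2]{V}, we have $\inf_{\theta,N}e^{-cN}\|W_{N}(\theta)\|=0$ for each $c>0$. Every orbit of the rotation enters a given open set in bounded time. Hence for all $c$ and $k$ the open set of $\theta$ with $\|W_{N}(\theta)\|<e^{cN}$ for some $N\geq k$ is dense. The lower limit therefore vanishes on a residual set, and Theorem \ref{main} follows in this case.

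From now on all eigenvalues of $T$ are roots of unity. It is enough to prove the theorem for a non-atomic factor of $T$. If there are infinitely many eigenvalues, then $T$ has an infinite odometer as a factor. If $T$ has positive entropy, then by Sinai's theorem it has a Bernoulli factor with entropy in $(0,1)$. We may thus assume that we are in one of two cases.
\begin{itemize}
\item \emph{Case I.} $T$ has entropy less than $1$ and a finite number $m$ of eigenvalues.
\item \emph{Case II.} $X$ is an infinite inverse limit of finite cyclic groups, and $Tx=x+1$.
\end{itemize}
In Case I we call every finite-valued measurable function \emph{simple}. In Case II we reserve this word for functions which factor through a finite quotient $\Z/m_{0}\Z$ of $X$, and we call $m_{0}$ a \emph{period} of the function. A set is simple if its indicator function is. Simple sets are dense in the measure algebra.

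Let $x\mapsto\hat x$ be the projection to the Kronecker factor, let $dw$ be its Haar measure, and let $\{\mu_{w}\}$ be the disintegration of $\mu$ over it. Furstenberg \cite{Fu} showed that for bounded $F_{1},F_{2}$,
\begin{equation}\label{furst}
\frac1N\sum_{n=1}^{N}F_{1}(T^{n}x)F_{2}(T^{2n}x)\longrightarrow\int F_{1}\otimes F_{2}\,d\pi_{x}\quad\text{in }L^{2}(\mu),
\end{equation}
where $\pi_{x}=\int\mu_{\hat x+w}\times\mu_{\hat x+2w}\,dw$. Let $\Pi$ be the family of these measures. They are invariant under $T\times T^{2}$. For every $\pi\in\Pi$ we have
\begin{equation}\label{dom}
\int G\,d\pi\leq C\int G\,d(\mu\times\mu).
\end{equation}
In Case I this holds for all $G\geq0$, with $C=m$. In Case II the measure $\pi_{x}$ is the law of $(x+w,x+2w)$, and \eqref{dom} holds with $C=2m_{0}$ for all $G\geq0$ which have period $m_{0}$ in the first variable.

We fix the constants
\[
K=e^{1200}+3,\qquad \Lambda=\log(K+4),\qquad \beta=\frac1{2000},\qquad \alpha=10^{-4}<\frac{\beta}{3}.
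\]
Our matrices will be
\[
A=\left[\begin{array}{cc}f&-1\\1&0\end{array}\right],\qquad B=\left[\begin{array}{cc}1&g\\0&1\end{array}\right]
\]
for real functions with $|f|\leq1$ and $|g|\leq K+1$. Then
\[
B(T^{2n}y)A(T^{n}x)=\left[\begin{array}{cc}v_{n}&-1\\1&0\end{array}\right],\qquad v_{n}=f(T^{n}x)+g(T^{2n}y),
\]
and $0\leq\la_{N}\leq\Lambda$. These are the transfer matrices of the operator $H=H(x,y)$ on $\ell^{2}(\Z)$ given by
\[
(H\psi)_{n}=v_{n}\psi_{n}-\psi_{n+1}-\psi_{n-1},
\]
whose norm is at most $K+4$. Write $H_{I}$ for its restriction to a finite set $I\subset\Z$. The upper left entry of $P_{N}(x)$ is $\det H_{[1,N]}(x,x)$.

For $\pi\in\Pi$ let $\nu_{\pi}$ be the density of states, that is, the $\pi$-average of the spectral measure of $H$ at the site $0$. Put
\[
F_{\pi}(\sigma)=\nu_{\pi}((-\sigma,\sigma)),\qquad \cL_{\pi}(f,g)=\int\log|u|\,d\nu_{\pi}(u)=\Lambda-\int_{0}^{K+4}F_{\pi}(\sigma)\frac{d\sigma}{\sigma}.
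\]
For a symmetric matrix $S$ let $\cN(S,\sigma)$ be the number of its eigenvalues in $(-\sigma,\sigma)$. This is the largest dimension of a subspace whose nonzero vectors satisfy $\|S\psi\|<\sigma\|\psi\|$, so a perturbation of rank $k$ changes it by at most $k$. Comparing moments shows that $\nu_{\pi}$ is the weak limit of the $\pi$-averages of the normalized eigenvalue counting measures of $H_{[1,N]}$. Cutting $[1,N]$ into intervals of length $M$, at the cost of rank two for each cut, we obtain
\begin{equation}\label{cut}
F_{\pi}(\sigma)\leq\frac1M\Big(2+\int\cN(H_{[1,M]},\sigma)\,d\pi\Big).
\end{equation}
Similarly, if $F'_{\pi}$ belongs to a pair $(f',g')$ with $|f'-f|\leq\tau$, where $\tau>0$, then
\begin{equation}\label{compare}
F'_{\pi}(\sigma)\leq F_{\pi}(\sigma+2\tau)+\pi\{(x,y):g'(y)\neq g(y)\}.
\end{equation}

Define $\cP$ to be the set of pairs $(f,g)$ of simple functions such that
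\[
\max|f|<1,\qquad\max|g|<K+1,\qquad \cL_{\pi}(f,g)>(1-\alpha)\Lambda\ \text{ for all }\pi\in\Pi.
\]
For a pair of simple functions there are only finitely many distinct measures $\nu_{\pi}$. The constant pair $(0,K)$ lies in $\cP$, because $\cL_{\pi}(0,K)\geq\log(K-2)$. We will prove that a generic pair in the $L^{1}$-closure of $\cP$ has the properties in Theorem \ref{main}. Times of fast growth are provided by the next lemma.

\begin{lem}\label{growth}
Let $(f,g)\in\cP$.
\begin{enumerate}[(a)]
\item If $a$ is uniformly distributed in $[-a_{0},a_{0}]$, then
\[
\E\max_{\pi}|\cL_{\pi}(f,g+a)-\cL_{\pi}(f,g)|\to0\quad\text{as }a_{0}\to0.
\]
\item For each $k\geq1$ there are arbitrarily small $a$ such that $(f,g+a)$ lies in $\cP$ and satisfies $\mu\{\la_{N}>(1-\alpha)\Lambda\}>1-1/k$ for some $N\geq k$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\cL_{\pi}(f,g+a)=\int\log|u+a|\,d\nu_{\pi}(u)$. For $u\neq0$ the quantity $\E\big|\log|1+a/u|\big|$ tends to $0$ with $a_{0}$. For $a_{0}\leq1$ it is bounded by a constant plus $\big|\log|u|\big|$, which is $\nu_{\pi}$-integrable. This proves (a).

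Fix a small $a_{0}$. By (a), the set of $a\in[-a_{0},a_{0}]$ with $(f,g+a)\in\cP$ has positive measure. Let $\nu_{N,x}$ be the normalized eigenvalue counting measure of $H_{[1,N]}(x,x)$. Up to $O(1/N)$, each of its moments is a finite sum of averages of the form \eqref{furst}. Hence $\nu_{N,x}\to\nu_{\pi_{x}}$ weakly, in $\mu$-measure. The map $u\mapsto\log|u+\cdot\,|$ is continuous from $\R$ to $L^{1}([-a_{0},a_{0}])$, so
\[
\frac1N\log|\det(H_{[1,N]}(x,x)+a)|=\int\log|u+a|\,d\nu_{N,x}(u)\longrightarrow\cL_{\pi_{x}}(f,g+a)
\]
in $L^{1}(d\mu\,da)$. Along a subsequence the convergence holds in $L^{1}(\mu)$ for a.e.\ $a$. The left side is a lower bound for the function $\la_{N}$ of the pair $(f,g+a)$, and (b) follows.
\end{proof}

Sections \ref{construction} and \ref{analysis} are devoted mainly to the following statement, which provides times of slow growth.

\begin{prop}\label{step}
Let $(f,g)\in\cP$, let $Z$ be a simple set of positive measure, and let $k\geq1$. Every $L^{1}$-neighborhood of $(f,g)$ contains a pair in $\cP$ such that, for some $N\geq k$,
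\[
\mu\{x\in Z:\la_{N}(x)<2\Lambda/3\}>\beta\mu(Z).
\]
\end{prop}

The construction depends on a large integer $L$. We set
\[
\eta=(K-3)^{-L/4}=e^{-300L},\qquad N=5\lceil\eta^{-1/20}\rceil.
\]
Constants $C$, and those implicit in $O(\cdot)$, do not depend on $L$, and $o(1)$ refers to $L\to\infty$.

We need one more piece of linear algebra. Suppose that some integers, at mutual distance at least $2L+2$, are designated as \emph{wells}. The $L$ sites on either side of a well are \emph{barrier} sites, and we suppose that $|v_{n}-K|\leq1$ on them. All remaining sites are \emph{ordinary}. Put $b=1/(K-3)$. The restriction of $H$ to any finite set of barrier sites has all its eigenvalues at least $1/b$. We also use that the off-diagonal corner entries of $H_{I}^{-1}$, for an interval $I$, equal $1/\det H_{I}$. For a barrier of length $L$ they are therefore at most $\eta^{4}$. For a well $p$ define
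\begin{gather*}
c_{p}^{-}=H_{[p-L,p-1]}^{-1}(p-1,p-1),\qquad c_{p}^{+}=H_{[p+1,p+L]}^{-1}(p+1,p+1),\\
d_{p}=v_{p}-c_{p}^{-}-c_{p}^{+}.
\end{gather*}
For a finite interval $I$, let $I^{*}$ be obtained by deleting the wells $p$ with $[p-L,p+L]\not\subset I$. At most two sites are deleted. Let $S$ be the Schur complement obtained by eliminating the barrier sites from $H_{I^{*}}$, and let $\Sigma_{I}$ be the block of $S$ indexed by the ordinary sites. Two properties will be used repeatedly.
\begin{itemize}
\item Adding $a$ to $v_{n}$ at all ordinary sites replaces $\Sigma_{I}$ by $\Sigma_{I}+a$.
\item If each $v_{n}$ changes by at most $2\eta$, with the barrier condition preserved, then $c_{p}^{\pm}$ change by at most $2\eta b^{2}$, while $d_{p}$ and $\Sigma_{I}$ change by at most $3\eta$ in norm.
\end{itemize}

\begin{lem}\label{count}
For $\eta^{3}\leq\sigma\leq1$,
\[
\cN(H_{I^{*}},\sigma)\leq\cN(\Sigma_{I},3\sigma)+\#\{\text{wells }p\in I^{*}:|d_{p}|<3\sigma\}.
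\]
\end{lem}

\begin{proof}
Abbreviate $H_{I^{*}}$ to $H$. Write $\psi=(\psi_{1},\psi_{2})$, where $\psi_{2}$ is the part on the barrier sites, and split $H$ into blocks $H_{ij}$ accordingly. Then $\|H_{12}\|\leq2$, $\|H_{22}^{-1}\|\leq b$, and
\[
\psi_{2}=H_{22}^{-1}\big((H\psi)_{2}-H_{21}\psi_{1}\big),\qquad S\psi_{1}=(H\psi)_{1}-H_{12}H_{22}^{-1}(H\psi)_{2}.
\]
If $\|H\psi\|<\sigma\|\psi\|$, it follows that $\|\psi_{2}\|\leq3b\|\psi\|$ and $\|S\psi_{1}\|<2\sigma\|\psi_{1}\|$. Hence $\cN(H,\sigma)\leq\cN(S,2\sigma)$. The matrix $S$ differs from $\Sigma_{I}\oplus\operatorname{diag}(d_{p})$ only in the entries which join a well to an ordinary site across a complete barrier. There are at most two of these in each row, and each has size at most $\eta^{4}$. So the difference has norm at most $2\eta^{4}\leq\sigma$.
\end{proof}

\section{Construction}\label{construction}

Let $(f,g)$ and $Z$ be as in Proposition \ref{step}. In Case II let $m_{0}$ be a common period of $f$, $g$ and $Z$. Choose $\delta>0$ such that $\cL_{\pi}(f,g)>(1-\alpha)\Lambda+2\delta$ for all $\pi$. Let $a$ be uniformly distributed in $[-a_{0},a_{0}]$. By Lemma \ref{growth}(a) we can fix $a_{0}$, as small as we wish and independent of $L$, so that $\max|g|+a_{0}<K+1$ and the event
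\begin{equation}\label{event1}
\cL_{\pi}(f,g+a)>(1-\alpha)\Lambda+\delta\quad\text{for all }\pi\in\Pi
\end{equation}
has probability greater than $1-10^{-4}$. We will use the elementary form of Wegner's estimate \cite{We}: if $S$ is a symmetric $M\times M$ matrix independent of $a$, then
\begin{equation}\label{wegner}
\E\,\cN(S+a,\sigma)\leq M\sigma/a_{0}.
\end{equation}

We first plant wells in $g$. Let $\Phi(x)$ be the number $d_{0}$ associated with the values $v_{0}=f(x)$ and $v_{j}=f(T^{j}x)+K$ for $1\leq|j|\leq L$. Define the \emph{type} of $x$ to be $i(x)=\lfloor\Phi(x)/\eta\rfloor$. It depends only on the word $(f(T^{j}x))_{|j|\leq L}$. Since $T$ has entropy less than $1$, the Shannon--McMillan--Breiman theorem gives, for large $L$, a set $\cI$ of types such that
\[
|\cI|\leq e^{2L+1}\leq\eta^{-1/100},\qquad\mu\{x:i(x)\in\cI\}=1-o(1).
\]

Take a Rokhlin tower with base $Y$ and height $h\in[N^{6},2N^{6}]$, of total measure at least $1-N^{-3}$. Divide $Y$ into $Q=N^{3}$ \emph{pieces} $Y_{0},\dots,Y_{Q-1}$ of equal measure. In Case II we make the following specific choice. Take $h$ divisible by $m_{0}$, and take a quotient $\Z/m_{1}\Z$ of $X$ with $m_{0}\mid m_{1}$ and $m_{1}\geq N^{3}hQ$. Writing $\bar x\in[0,m_{1})$ for the residue of $x$, let
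\[
Y_{q}=\{x:\bar x=(q+jQ)h\text{ for some }0\leq j<\lfloor m_{1}/(hQ)\rfloor\}.
\]
In this case $f$, $g$ and the indicator of $Z$ are constant on each level $T^{t}Y$.

For each piece $Y_{q}$, each integer $t\in[3L,h-3L)$ and each $i\in\cI$, we \emph{mark} the pair $(t,i)$ with probability $1/(100N)$, and we pick a number $\varphi_{q,t,i}$ uniformly in $[i\eta,(i+1)\eta)$. All these choices are independent of each other and of $a$. A mark $(t,i)$ is \emph{isolated} if no other mark $(t',i')$ of the same piece has $|t-t'|\leq6L$. For each isolated mark $(t,i)$ of $Y_{q}$ put
\[
g'=-\varphi_{q,t,i}\ \text{ on }T^{t}Y_{q},\qquad g'=K\ \text{ on }T^{t+2j}Y_{q}\quad(1\leq|j|\leq L),
\]
and put $g'=g+a$ everywhere else. The measure $\kappa$ of the set where $g'\neq g+a$ satisfies
\begin{equation}\label{kappa}
\E\kappa\leq(2L+1)|\cI|/N\leq\eta^{1/30}
\end{equation}
for large $L$.

In the sequence $f(T^{n}x)+g'(T^{2n}y)$ we designate as wells the times $p$ at which $T^{2p}y\in T^{t}Y_{q}$ for an isolated mark $(t,i)$ of $Y_{q}$. The assumptions of Section \ref{definitions} on wells and barriers then hold, and
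\[
d_{p}=\Phi(T^{p}x)-\varphi_{q,t,i}.
\]
Each $\Sigma_{I}$ is the sum of $a$ and a matrix independent of $a$, so \eqref{wegner} applies to it, also after conditioning on the marks.

Next we choose the orbits on which cancellation will take place. Let $z\in Y_{q}$, and let $s,n$ be integers with $3L\leq s\leq h-3N$ and $2N/5<n\leq3N/5$. Write
\[
x=T^{s}z,\qquad t=s+n,\qquad i=i(T^{t}z).
\]
At time $n$ the product $P_{N}(x)$ reads $f$ at level $t$ and $g'$ at level $t+n$. We say that $(s,n)$ is \emph{good for $z$} if $x\in Z$, $i\in\cI$, and the following conditions hold for the marks of $Y_{q}$.
\begin{enumerate}
\item The pair $(t+n,i)$ is marked.
\item There is no other mark $(t+n',i)$ with $1\leq n'\leq N$.
\item There is no other mark $(s+2p,i')$ with $1\leq p\leq N$ and $|i'-i(T^{p}x)|\leq10$.
\item The mark in (1) is isolated, and no mark has its level within $2L$ of $s$ or of $s+2N$.
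\item For the pair $(f,g')$ and the point $(x,x)$, the matrices $\Sigma_{[1,n-1]}$ and $\Sigma_{[n+1,N]}$ have no eigenvalue in $(-10\eta,10\eta)$.
\end{enumerate}
Distinct good pairs for the same $z$ have different values of $s$, by (3), and different values of $t$, by (2).

Suppose that $x\in Z$ and $i\in\cI$. Condition (1) has probability $1/(100N)$. Given (1), conditions (2) and (3) fail with probabilities at most $1/100$ and $21/100$. Condition (4) fails with probability $O(L|\cI|/N)=o(1)$, and (5) with probability $O(N\eta)=o(1)$ by \eqref{wegner}. So for large $L$ the pair $(s,n)$ is good with probability at least $1/(200N)$.

Let $G\subset Z$ be the set of all points $T^{s}z$ arising from good pairs. There are $N/5$ values of $n$, and for each of them the points $x=T^{s}z\in Z$ with $i(T^{n}x)\in\cI$ have measure $\mu(Z)-o(1)$. Therefore
\[
\E\mu(G)\geq\frac{\mu(Z)}{1000}-o(1).
\]
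Since $\mu(G)\leq\mu(Z)$, for large $L$ the event
\begin{equation}\label{event2}
\mu(G)>\beta\mu(Z)
\end{equation}
has probability at least $1/4000$.

We now modify $f$, one column of the tower at a time. Fix $z\in Y$, and let $J$ be the set of the numbers $t=s+n$ over all good pairs for $z$. For $\rho\in[-2\eta,2\eta]^{J}$, replace $f(T^{t}z)$ by $f(T^{t}z)+\rho_{t}$ for every $t\in J$. When $L$ is large the new values still lie in $(-1,1)$.

Fix $t\in J$, with its good pair $(s,n)$ and $x=T^{s}z$. Let $H_{-}$ and $H_{+}$ be the restrictions of the modified operator $H(x,x)$ to $[1,n-1]$ and $[n+1,N]$. By (4), the time $n$ is a well, and both intervals satisfy $I^{*}=I$. Before the modification we had $|d_{n}|\leq\eta$ by (1), and $|d_{p}|\geq10\eta$ at all other wells in $[1,N]$ by (3). The modification changes the numbers $d_{p}$ and the matrices in (5) by at most $3\eta$. Lemma \ref{count} with $\sigma=\eta$ thus gives
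\begin{equation}\label{gap}
\|H_{\pm}^{-1}\|\leq\eta^{-1}\quad\text{for every }\rho.
\end{equation}

We can therefore write $\det H_{[1,N]}=\Delta_{t}(\rho)\det H_{-}\det H_{+}$, where
\[
\Delta_{t}(\rho)=v_{n}-H_{-}^{-1}(n-1,n-1)-H_{+}^{-1}(n+1,n+1)
\]
is continuous in $\rho$. Block inversion gives
\[
H_{-}^{-1}(n-1,n-1)=c_{n}^{-}+\frac{H_{-}^{-1}(n-L-1,n-L-1)}{(\det H_{[n-L,n-1]})^{2}},
\]
and the last term has size at most $\eta^{7}$. The same holds for $H_{+}$. Comparing with the value of $d_{n}$ before the modification, we find
\[
|\Delta_{t}(\rho)-\rho_{t}|\leq\eta+4\eta b^{2}+2\eta^{7}\leq2\eta.
\]
Thus $\rho\mapsto(\rho_{t}-\Delta_{t}(\rho))_{t\in J}$ maps the cube $[-2\eta,2\eta]^{J}$ continuously into itself. By Brouwer's theorem it has a fixed point, at which all the $\Delta_{t}$ vanish.

We use the lexicographically smallest fixed point in each column, and leave $f$ unchanged outside the tower. This defines a function $f'$ with $|f'-f|\leq2\eta$, which depends measurably on the random choices. The equations involve $z$ only through its piece and the values of $f$, $g$ and the indicator of $Z$ along its column. Consequently:
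\begin{itemize}
\item $f'$ and $g'$ are simple, and in Case II $f'$ is constant on each set $T^{t}Y_{q}$;
\item over $Y_{q}$, the function $f'$ is determined by $a$ and the random choices made for $Y_{q}$ itself.
\end{itemize}

Finally we estimate $P_{N}(x)$ for the pair $(f',g')$ and $x\in G$. Write $P_{N}(x)=P_{+}P_{-}$, where $P_{-}$ is the product over the times $1,\dots,n-1$. Both factors have norm at most $e^{3\Lambda N/5}$. Let $e_{1},e_{2}$ be the standard basis of $\R^{2}$. The first coordinates of $P_{-}e_{1}$ and $P_{+}^{-1}e_{2}$ are $\det H_{-}$ and $\det H_{+}$. Their reciprocals are entries of $H_{\pm}^{-1}$, so by \eqref{gap} both vectors have length at least $\eta$. They are parallel, because $\det H_{[1,N]}=0$.

Let $\xi$ be a unit vector in their common direction. Then $\|P_{+}\xi\|\leq\eta^{-1}$ and $\|P_{-}^{-1}\xi\|\leq\eta^{-1}$. For any unit vector $w$, the component of $P_{-}w$ orthogonal to $\xi$ has length
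\[
|\det(\xi,P_{-}w)|=|\det(P_{-}^{-1}\xi,w)|\leq\eta^{-1}.
\]
It follows that
\[
\|P_{N}(x)\|\leq\eta^{-1}(\|P_{-}\|+\|P_{+}\|)\leq2N^{20}e^{3\Lambda N/5}.
\]
Put $\gamma=e^{-\Lambda N}$. Adding a constant $a'\in[-\gamma,\gamma]$ to $g'$ changes $P_{N}(x)$ by at most $N$ in norm. Hence, for large $L$,
\begin{equation}\label{slow}
\la_{N}<2\Lambda/3\ \text{ on }G,\ \text{ for every pair }(f',g'+a')\text{ with }|a'|\leq\gamma.
\end{equation}

\section{Analysis of the Lyapunov exponents}\label{analysis}

To finish the proof of Proposition \ref{step} we must choose $a'$ so that $(f',g'+a')\in\cP$. Let $\nu'_{\pi}$ and $F'_{\pi}$ belong to the pair $(f',g')$, and let $F^{a}_{\pi}$ belong to $(f,g+a)$. Since $\log(1/\gamma)=\Lambda N$, we need the very small eigenvalues to have density $o(1/N)$. We claim that
\begin{equation}\label{tiny}
\E\max_{\pi}F'_{\pi}(\eta^{2})\leq\frac{4+o(1)}{N^{2}}.
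\end{equation}

Put $M=N^{2}$ and $I=[1,M]$. Call $(x,y)$ \emph{separated} if $x=T^{s}z$ and $y=T^{s'}z'$, where $0\leq s,s'\leq h-3M$ and $z,z'$ lie in different pieces of $Y$. For such a point let $r(x,y)$ be the number of wells $p\in I^{*}$ at which the pair $(f',g')$ has $|d_{p}|<3\eta^{2}$. Set $r=0$ at all other points. By interlacing, deleting a site changes $\cN$ by at most one. So Lemma \ref{count} shows that at separated points the operator $H'$ of $(f',g')$ satisfies
\[
\cN(H'_{I},\eta^{2})\leq2+\cN(\Sigma_{I},4\eta)+r.
\]
Here $\Sigma_{I}$ is computed from $(f,g')$, and we have used that replacing $f$ by $f'$ moves it by at most $3\eta$. By \eqref{cut},
\begin{equation}\label{three}
MF'_{\pi}(\eta^{2})\leq4+\int\cN(\Sigma_{I},4\eta)\,d\pi+M\pi\{\text{not separated}\}+\int r\,d\pi.
\end{equation}
We bound the last three terms uniformly in $\pi$.

The matrix $\Sigma_{I}$ depends on $x$ only through values of the original function $f$. So \eqref{dom} applies in both cases, and by \eqref{wegner} the maximum over $\pi$ of the first integral has expectation $O(M\eta)=o(1)$.

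The points which are not separated have $\pi$-measure $O(N^{-3})$. In Case I this follows from \eqref{dom}. In Case II both marginals of $\pi$ are at most $2\mu$, which takes care of the points with a coordinate outside the tower or in its top $3M$ levels. If $x$ and $y$ lie over the same piece, then $\bar y-\bar x$ is within $h$ of a multiple of $hQ$. This has $\pi$-measure $O(1/Q)$, because $y-x$ is uniformly distributed modulo $m_{1}$. The middle term is therefore $O(1/N)$.

For the last term, let $\Phi'$ be defined from $f'$ as $\Phi$ was from $f$. If $x$ lies over $Y_{q}$ and $y$ over $Y_{q'}$, the numbers $d_{p}$ counted by $r(x,y)$ have the form $\Phi'(T^{p}x)-\varphi_{q',t,i}$. Since $q\neq q'$, the two terms are independent. So the event
\begin{equation}\label{match}
|\Phi'(T^{p}x)-\varphi_{q',t,i}|<3\eta^{2}
\end{equation}
has probability at most $6\eta$, also after conditioning on the marks. In Case I we get $\E\,r(x,y)\leq6M\eta=o(1)$, and we apply \eqref{dom}. In Case II the value $\Phi'(T^{p}x)$ depends only on $q$ and on the level of $T^{p}x$. There are then at most $(hQ)^{2}|\cI|$ different events \eqref{match} altogether, and each well in $I^{*}$ corresponds to a different one. Thus
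\[
\E\max_{x,y}r(x,y)\leq6\eta(hQ)^{2}|\cI|=O(\eta^{99/100}N^{18})=o(1).
\]
Inserting these bounds in \eqref{three} proves \eqref{tiny}.

For larger $\sigma$ we use \eqref{compare} and \eqref{dom}, which give
\[
F'_{\pi}(\sigma)\leq F^{a}_{\pi}(\sigma+4\eta)+C\kappa.
\]
We split the following integral at $\eta^{2}$ and $\eta^{1/2}$, and use that $\sigma+4\eta\leq(1+4\eta^{1/2})\sigma$ for $\sigma\geq\eta^{1/2}$. The result is
\[
\int_{\gamma}^{K+4}F'_{\pi}(\sigma)\frac{d\sigma}{\sigma}\leq\Lambda-\cL_{\pi}(f,g+a)+\Xi,
\]
where
\begin{align*}
\Xi={}&\Lambda N\max_{\pi}F'_{\pi}(\eta^{2})+2\log(1/\eta)\max_{\pi}F^{a}_{\pi}(2\eta^{1/2})\\
&+C\kappa\,(\Lambda+2\log(1/\eta))+\log(1+4\eta^{1/2}).
\end{align*}
We have $\E F^{a}_{\pi}(\sigma)\leq\sigma/a_{0}$, and the number of distinct functions $F^{a}_{\pi}$ does not depend on $L$. Together with \eqref{tiny} and \eqref{kappa}, this gives $\E\,\Xi=o(1)$. The bound on the integral can be rewritten as
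\begin{equation}\label{trunc}
\int\log\max(|u|,\gamma)\,d\nu'_{\pi}(u)\geq\cL_{\pi}(f,g+a)-\Xi.
\end{equation}

It remains to remove the truncation, with one value of $a'$ for all $\pi$. Let $a'$ be uniformly distributed in $[-\gamma,\gamma]$, and put
\[
\ell(u,a')=\big(\log\max(|u|,\gamma)-\log|u+a'|\big)_{+}.
\]
For $|u|\geq\eta^{2}$ we have $\ell\leq2\gamma\eta^{-2}=o(1)$. For every $u$ the average of $e^{\ell/2}$ over $a'$ is bounded by an absolute constant. Let $U_{\pi}(a')$ be the mean of $\ell(u,a')$ with respect to the normalized restriction of $\nu'_{\pi}$ to $(-\eta^{2},\eta^{2})$, or $0$ if this restriction vanishes. By Jensen's inequality the average of $e^{U_{\pi}/2}$ over $a'$ is bounded by the same constant. If there are $j$ distinct measures $\nu'_{\pi}$, we can therefore choose $a'$ with $\max_{\pi}U_{\pi}(a')\leq2\log(Cj)$. Then \eqref{trunc} gives
\begin{equation}\label{final}
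\cL_{\pi}(f',g'+a')\geq\cL_{\pi}(f,g+a)-\Xi-2\log(Cj)\max_{\pi}F'_{\pi}(\eta^{2})-o(1).
\end{equation}
In Case I we have $j\leq m$, so by \eqref{tiny} the total error in \eqref{final} tends to $0$ in probability.

In Case II we have only $j\leq m_{1}$, which may be very large, so we group the measures. Let $w$ be the length $hQ$ of one cycle of pieces. Away from the last $w$ residues modulo $m_{1}$, the functions $f'$ and $g'$ are $w$-periodic functions of $\bar x$. These periodic patterns do not depend on $m_{1}$, and neither does the distribution of the random choices defining them. Let $\tilde\nu_{1},\dots,\tilde\nu_{w^{2}}$ be the densities of states of the periodic operators obtained from all the $w^{2}$ alignments of the two patterns. In one period $m_{1}$, the potential of $H'(x,x)$ consists of a bounded number of stretches of these periodic potentials, together with $O(w)$ other sites. Hence each $\nu'_{\pi}$ is within $O(w/m_{1})$ of a convex combination $\tilde\nu_{\pi}$ of the $\tilde\nu_{l}$, in the sense that their distribution functions differ uniformly by this amount. Applying the preceding argument to the $w^{2}$ measures $\tilde\nu_{l}$ gives an $a'$ with
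\begin{equation}\label{periodic}
\int\ell(u,a')\,d\tilde\nu_{l}(u)\leq2\log(Cw^{2})\,\tilde\nu_{l}((-\eta^{2},\eta^{2}))+o(1)\quad\text{for all }l.
\end{equation}
Enlarging $C$, Markov's inequality shows that such $a'$ fill at least half of $[-\gamma,\gamma]$.

We transfer this to the measures $\nu'_{\pi}$ as $m_{1}\to\infty$, with $L$ and the random choices fixed. Consider the functions $a'\mapsto\int\log|u+a'|\,d(\nu'_{\pi}-\tilde\nu_{\pi})(u)$. Integrating by parts, each is a constant multiple of the Hilbert transform of a function which is supported in $[-K-4,K+4]$ and bounded by $O(w/m_{1})$. The Hilbert transform of a bounded function with bounded support is locally exponentially integrable, by Zygmund's theorem. So the set of $a'\in[-\gamma,\gamma]$ where one such function exceeds $1/N$ in absolute value has measure $O(\exp(-cm_{1}/(wN)))$, for some $c>0$. There are at most $m_{1}$ of these functions. If $m_{1}$ was chosen large enough in terms of $L$, which we are free to do, the union of these sets has measure less than $\gamma$, and also $w/m_{1}\leq N^{-3}$. We can then pick $a'$ outside the union which satisfies \eqref{periodic}. Since $\log\max(|u|,\gamma)$ has total variation $O(N)$ on $[-K-4,K+4]$, replacing $\nu'_{\pi}$ by $\tilde\nu_{\pi}$ in \eqref{trunc} costs $o(1)$. This yields \eqref{final} with $j$ replaced by $w^{2}=O(N^{18})$. By \eqref{tiny} the total error again tends to $0$ in probability.

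The events \eqref{event1} and \eqref{event2} hold simultaneously with probability at least $1/4000-10^{-4}>0$. For large $L$ we can therefore fix an outcome for which both hold, the total error in \eqref{final} is less than $\delta$, and $\kappa$ is as small as we wish. Then $(f',g'+a')\in\cP$, and
\[
\|f'-f\|_{1}\leq2\eta,\qquad\|g'+a'-g\|_{1}\leq a_{0}+\gamma+(2K+2)\kappa.
\]
In view of \eqref{event2} and \eqref{slow}, this proves Proposition \ref{step}.

We can now prove Theorem \ref{main}. Let $\mathcal X$ be the closure of $\cP$ in $L^{1}(\mu)\times L^{1}(\mu)$. It is a nonempty complete metric space of uniformly bounded pairs, and for each $N$ the map $(f,g)\mapsto\la_{N}$ is continuous from $\mathcal X$ to $L^{1}(\mu)$. For $k\geq1$ consider the open subsets of $\mathcal X$ defined by the following conditions.
\begin{itemize}
\item $\mathcal U_{k}$: for some $N\geq k$ we have $\mu\{\la_{N}>(1-\alpha)\Lambda\}>1-1/k$.
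\item $\mathcal V_{k}$: for some $N\geq k$ we have $\mu\{\la_{N}<2\Lambda/3\}>\beta$.
\item $\mathcal W_{k}$: the set $\Omega_{k}(f,g)=\{\inf_{N\geq k}\la_{N}<2\Lambda/3\}$ has measure greater than $1-1/k$.
\end{itemize}
The set $\mathcal U_{k}$ is dense by Lemma \ref{growth}(b), and $\mathcal V_{k}$ is dense by Proposition \ref{step} with $Z=X$.

To see that $\mathcal W_{k}$ is dense, note that $\mu(\Omega_{k}(f,g)\setminus\Omega_{k}(f',g'))\to0$ as $(f',g')\to(f,g)$. Let $\mathcal O\subset\mathcal X$ be nonempty and open, and let $\theta$ be the supremum of $\mu(\Omega_{k})$ over $\mathcal O\cap\cP$. Suppose that $\theta<1$. Take $(f,g)\in\mathcal O\cap\cP$ with $\mu(\Omega_{k}(f,g))$ close to $\theta$, and apply Proposition \ref{step} to a simple set $Z$ approximating the complement of $\Omega_{k}(f,g)$. As the errors tend to zero we obtain $\theta\geq\theta+\beta(1-\theta)$, a contradiction. So $\theta=1$, and $\mathcal O$ meets $\mathcal W_{k}$.

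By Baire's theorem some pair $(f,g)$ lies in all of these sets. For this pair,
\[
\liminf_{N\to\infty}\la_{N}(x)\leq\frac{2\Lambda}{3}<(1-\alpha)\Lambda\leq\limsup_{N\to\infty}\la_{N}(x)
\]
for $\mu$-a.e.\ $x$. Since $0\leq\la_{N}\leq\Lambda$, we also have
\[
\liminf_{N\to\infty}\int_{X}\la_{N}\,d\mu\leq\Big(1-\frac{\beta}{3}\Big)\Lambda<(1-\alpha)\Lambda\leq\limsup_{N\to\infty}\int_{X}\la_{N}\,d\mu.
\]
This proves Theorem \ref{main}.

\end{document}
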